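# Limit shapes beyond the logarithmic delay in $N$-dimensional Fisher-KPP equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the equation $\partial_tu=\Delta u+u-u^2$ in dimension $N\ge2$, with an initial datum that is $O(e^{-\lambda|x|})$ for some $\lambda>1$. At large times, the solution resembles the critical wave located at the radius $2t-\frac{N+2}2\ln t+s(x/|x|)$. For compactly supported data, the function $s$ was known to be Lipschitz. We determine exactly which functions $s$ occur: they are the real analytic functions on the sphere. The restriction $\lambda>1$ is sharp, since data bounded by $e^{-|x|}$ produce every continuous function.

## 1 Introduction

Our subject is the shape, at large times, of the solutions of
$$\partial_tu=\Delta u+u-u^2\quad(t>0,\ x\in\mathbb R^N),\qquad u(0,x)=u_0(x),\tag{1.1}$$
with $N\ge2$. A *datum* is a measurable function $0\le u_0\le1$ that does not vanish almost everywhere. It is *steep* if
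$$u_0(x)\le Ce^{-\lambda|x|}\quad\text{for some }C>0\text{ and }\lambda>1 .$$
In particular, compactly supported data are steep.

The slowest travelling wave has speed $2$. Its profile $U$ is decreasing, and we normalise it by
$$U''+2U'+U-U^2=0,\qquad U(-\infty)=1,\qquad U(\xi)\sim\xi e^{-\xi}\ \text{ as }\xi\to+\infty .$$
It satisfies $|U'|+|U''|\le C(1+\xi_+)e^{-\xi_+}$. Let $\mathbb S$ be the unit sphere and $k=\frac{N+2}2$. We call $s:\mathbb S\to\mathbb R$ the *shift* of $u_0$ if
$$\lim_{t\to+\infty}\ \sup_{x\ne0}\Big|u(t,x)-U\Big(|x|-2t+k\ln t-s\Big(\frac x{|x|}\Big)\Big)\Big|=0.\tag{1.2}$$
Thus $s$ records how the level sets deviate from spheres in the long run.

### 1.1 The position of the front: related works

In one dimension, convergence in shape to $U$ goes back to Kolmogorov, Petrovskii and Piskunov [KPP], and the delay $\frac32\ln t$ to Bramson [B]. PDE proofs, based on a linear Dirichlet problem ahead of the front, are given in [HNRR] and [NRR].

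In dimension $N$ and for compactly supported data, the speed is due to Aronson and Weinberger [AW]. Gärtner [G] placed the front at $2t-k\ln t+O(1)$; see also Ducrot [D]. Rossi [Ro] showed that the level sets need not approach spheres. Finally, Roquejoffre, Rossi and Roussier-Michon [RRR] proved that these data have a shift, and that the shift is Lipschitz.

To our knowledge, this is where the regularity of $s$ has remained. The diffusion in the angular variable fades at large times, and the arXiv version of [RRR] suggests for this reason that little more should be expected. The question is raised again in [RR2, Section 5]. Liang and Zhen [LZ] recently proved eventual convexity of the level sets through a one-sided bound, of size $\ln t$, on second angular derivatives. They point out that $s$ is only known to be Lipschitz.

### 1.2 The question and its answer

Which functions are shifts? This contains the regularity question, and also an inverse problem: can one choose the datum so that the front takes a prescribed shape?

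**Theorem 1.1.**
1. *Every steep datum has a shift, and this shift is real analytic on $\mathbb S$.*
2. *Every real analytic function on $\mathbb S$ is the shift of a steep datum. The datum may be chosen nonradial.*

The second statement is exact: there is neither an approximation nor an additive constant. The next result shows that the picture changes as soon as the decay of the wave is allowed.

**Theorem 1.2.** *A function on $\mathbb S$ is the shift of a datum $u_0\le e^{-|x|}$ if and only if it is continuous.*

Here are some consequences of Theorem 1.1 and of its proof.

**Corollary 1.3.**
1. *The shift of a compactly supported datum is real analytic. In particular, it is determined by its values on any nonempty open set of directions.*
2. *The shifts of compactly supported data are dense in $C^\infty(\mathbb S)$.*
3. *There is a steep datum, not radial about any point, whose shift is identically zero.*

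We do not decide which analytic functions come from compactly supported data.

### 1.3 Neighbouring models

Nonconstant shifts also occur for bistable nonlinearities; see Yagisita [Y], Roussier [Ru] and [RR2]. In that setting, [RR2] asks whether a nonradial datum always produces a nontrivial shift. Corollary 1.3(3) gives a negative answer to the analogous question for (1.1) with steep data.

For branching Brownian motion, the counterpart of $e^s$ is the limit of the derivative martingale. Graham, Mytnik and Ryzhik [GMR] have shown that it is nowhere locally bounded on the sphere. The deterministic shape is therefore very different from the random one.

## 2 Notation, plan of the proof, organisation of the paper

We write $x=r\theta$ with $\theta\in\mathbb S$, and set
$$\mathcal L=\partial_t-\Delta-1,\qquad m(t)=2t-k\ln(1+t),\qquad \xi=r-m(t),\qquad\omega(t,r)=e^{-3\xi_+/4}.$$
The fundamental solution of $\mathcal L$ is $\Gamma(t,r)=(4\pi t)^{-N/2}e^{t-r^2/4t}$. For $\lambda>0$ we have
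$$\mathcal L\big(e^{(1+\lambda^2)t-\lambda r}\big)\ge0.\tag{2.1}$$
The comparison principle is only applied to functions that are bounded on bounded time intervals. Inequalities are understood in the sense of distributions. The constants $c,C>0$ may change from line to line.

**1. Spherical harmonics.** Let $\Pi_\ell$ be the orthogonal projection of $L^2(\mathbb S)$, with its normalised measure, onto the harmonics of degree $\ell$. We use three classical facts.

- $\|\Pi_\ell g\|_\infty\le C(1+\ell)^{(N-2)/2}\|\Pi_\ell g\|_2$.
- An integral operator on $\mathbb S$ whose kernel depends only on $\theta\cdot\theta'$ acts on each degree as a scalar, bounded by the $L^1$ norm of the kernel (Funk-Hecke).
- $g$ is real analytic if and only if $\|\Pi_\ell g\|_2$ decays exponentially in $\ell$ [Se].

We denote by $R_\zeta$ the rotation of angle $\zeta$ in one of the coordinate planes. It is an entire function of $\zeta$.

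**Lemma 2.1.** *Let $g$ be continuous on $\mathbb S$. Suppose that, for every coordinate plane and every $\theta$, the map $\zeta\mapsto g(R_\zeta\theta)$ extends holomorphically to $|\zeta|<\varepsilon$, with modulus at most $M$. Then $\|\Pi_\ell g\|_2\le2Me^{-\varepsilon\ell/2N}$.*

**Proof.** Let $L_{ij}$ be the generators of these rotations, and $Y=\Pi_\ell g$. They commute with $\Pi_\ell$, so Cauchy's estimates give $\|L_{ij}^pY\|_2\le Mp!\,\varepsilon^{-p}$. Since $\sum_{i<j}\|L_{ij}Y\|_2^2=\ell(\ell+N-2)\|Y\|_2^2$, one of the generators, say $L$, satisfies $\|LY\|_2\ge\frac\ell N\|Y\|_2$. As $L$ is skew-adjoint, Jensen's inequality gives $\|L^pY\|_2\ge(\frac\ell N)^p\|Y\|_2$. Hence $\frac1{p!}(\frac{\varepsilon\ell}{2N})^p\|Y\|_2\le2^{-p}M$, and we sum over $p\ge0$. ∎

**2. Gaussian solutions.** On harmonics of degree $\ell$, the operator $\mathcal L$ becomes
$$\mathcal L_\ell=\partial_t-\partial_{rr}-\frac{N-1}r\partial_r+\frac{\ell(\ell+N-2)}{r^2}-1 .$$
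For $\tau\ge0$ and $\sigma=t+\tau$, it annihilates
$$\Gamma_{\ell,\tau}(t,r):=e^{-2\tau}\Big(\frac r{2\sigma}\Big)^\ell\Gamma(\sigma,r)=\frac{(1+t)^k}{(4\pi\sigma)^{N/2}}\,e^{-\xi}\Big(\frac r{2\sigma}\Big)^\ell e^{-(r-2\sigma)^2/4\sigma}.\tag{2.2}$$
For a function $\psi(t,\xi)$, a direct computation gives
$$\mathcal L_\ell(\Gamma_{\ell,\tau}\psi)=\Gamma_{\ell,\tau}\Big(\partial_t\psi-\partial_{\xi\xi}\psi-\frac{\beta_1+\beta_2-\xi}\sigma\,\partial_\xi\psi\Big),\tag{2.3}$$
where
$$\beta_1=2\tau+\frac{2\ell\sigma}r,\qquad\beta_2=k\ln(1+t)-\frac{k\sigma}{1+t}+\frac{(N-1)\sigma}r .$$
If $r\ge t\ge\max(\tau,2)$, then $0\le\beta_1\le2\tau+4\ell$ and $|\beta_2|\le C\ln\sigma$.

**3. Plan.** The linear equation suggests the answer. A harmonic of degree $\ell$, placed initially at distance $R$ from the origin, is damped by about $e^{-\ell^2/2R}$ before it affects the front. Steepness limits its weight to $e^{-(\lambda-1)R}$. The best choice is $R$ proportional to $\ell$, which gives exponential decay in $\ell$.

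To prove analyticity, we add the datum one annulus at a time and follow each increment under complex rotations. For the converse, we prescribe the harmonic of degree $\ell$ by means of $\Gamma_{\ell,\tau}$, with $\tau$ growing linearly in $\ell$. The main point is to control its interaction with the front with no loss in $\ell$.

Section 3 constructs the barriers. In Section 4 we express $e^s$ as an explicit integral. The two parts of Theorem 1.1 are proved in Sections 5 and 6. Section 7 contains the proofs of Theorem 1.2 and Corollary 1.3.

## 3 Barriers ahead of the front

As in [HNRR], the barriers come from the linear equation with a Dirichlet condition near $\xi=0$. Fix $K\ge0$ and let $\eta=\xi+K$. For $\sigma\ge1$ and $\eta\ge0$, set
$$\varphi_\pm(\sigma,\eta)=(2\mp\sigma^{-1/4})\,\eta\pm\frac\eta{1+\eta},\qquad \mathcal P_b=\partial_t-\partial_{\eta\eta}-\frac{b-\eta}\sigma\,\partial_\eta .$$
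We have $1\le\partial_\eta\varphi_\pm\le3$ and $|\varphi_\pm-\eta\partial_\eta\varphi_\pm|\le1$. Therefore
$$\pm\sigma\,\mathcal P_b\Big(\frac{\varphi_\pm}\sigma\Big)\ge\frac\eta{4\sigma^{5/4}}+\frac2{(1+\eta)^3}-\frac{1+3|b|}\sigma .$$
Distinguishing $\eta\ge\sigma^{5/16}$ from $\eta\le\sigma^{5/16}$, we obtain, for $|b|\le C\ln\sigma$ and $\sigma$ large,
$$\pm\sigma\,\mathcal P_b\Big(\frac{\varphi_\pm}\sigma\Big)\ge(1+\eta)^{-3}+c\,\sigma^{-15/16}.\tag{3.1}$$
Take $\ell=\tau=0$ in (2.3). The functions $w_\pm=t^{-1}\Gamma\varphi_\pm(t,\eta)$ then satisfy, for $\eta\ge0$ and $t$ large,
$$\pm\mathcal Lw_\pm\ge t^{-1}\Gamma\big((1+\eta)^{-3}+c\,t^{-15/16}\big).\tag{3.2}$$
By (2.2), $t^{-1}\Gamma\le e^{-\xi}$ for $t$ large. Moreover, $t^{-1}\Gamma\ge ce^{-\xi}$ in any zone $0\le\eta\le C\sqrt t$.

### 3.1 A strict supersolution and the location of the front

**Lemma 3.1.** *For every $K_0\ge0$ there are $T_0,C_0\ge1$ and a continuous radial function $\mathcal W$ such that, for $t\ge T_0$,*
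$$C_0^{-1}e^{-(1+t^{-1/2})\xi_+}\le\mathcal W\le C_0\,\omega,\qquad\Big(\mathcal L+\tfrac32\mathbf 1_{\{\xi\le-K_0\}}\Big)\mathcal W\ge\omega^2 .$$

In particular, for $\lambda>1$ we have $e^{-\lambda r}\le C_0\mathcal W$ as soon as $1+t^{-1/2}\le\lambda$ and $m(t)\ge0$.

**Proof.** Take $K=K_0+5$ and, for $\eta\ge0$,
$$W=e^{-K}w_++E,\qquad E=e^{-(1+t^{-1/2})\eta}.$$
One computes
$$\mathcal LE\ge\frac Et\Big(\frac\eta{2\sqrt t}-2k-1\Big).$$
For $\eta\le(4k+4)\sqrt t$, the negative part is absorbed by the term $t^{-15/16}$ in (3.2). For larger $\eta$ we have $\mathcal LE\ge E/t\ge E/\eta^2$. So, for $t$ large,
$$\mathcal LW\ge ce^{-3\eta/2},\qquad E\le W\le(1+3\eta)e^{-\eta}.$$
Note that $W=1$ at $\eta=0$, and that $W<\frac14$ for $\eta\ge5$.

Consider the function equal to $\frac12$ for $\eta\le0$, and to $\min(\frac12,W)$ for $\eta\ge0$. It can differ from $W$ only where $\xi\le-K_0$. There, the constant $\frac12$ is a strict supersolution. A large multiple of this function is the desired $\mathcal W$. ∎

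**Lemma 3.2.** *Let $u$ be the solution issued from any datum.*
1. *For $t$ large and $0\le\xi\le\sqrt t$, we have $u\ge c(1+\xi)e^{-\xi}$.*
2. *For every $\varepsilon>0$ there is $K_0$ such that $u\ge1-\varepsilon$ for $\xi\le-K_0$ and $t$ large.*
3. *If the datum is steep, then $u\le C\omega$ for all $t\ge0$.*

**Proof.** Take $K=0$. Since $w_-^2\le Ct^{-1}\Gamma\,\xi^2e^{-\xi}$, (3.2) shows that $\delta w_-$ is a subsolution of (1.1) in $\{t\ge T,\ \xi>0\}$, for $T$ large and all small $\delta$. It vanishes at $\xi=0$. Comparison with the heat equation gives $u(T+1,x)\ge ce^{-(r+C)^2/4(T+1)}$, which exceeds $\delta w_-(T,x)$ for $\delta$ small. Hence $u(t+1,x)\ge\delta w_-(t,x)$, and (1) follows.

Small constants are subsolutions, so (1) gives $u\ge c$ in $\{\xi\le0\}$ for $t$ large. There are $R$ and $t_1$ such that the solution issued from $c\mathbf 1_{B_R}$ exceeds $1-\varepsilon$ at $(t_1,0)$. This gives (2), with $K_0=R+2t_1$.

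For (3), use (2.1) up to a large time $T$. Then compare $u$, in $\{t\ge T,\ \xi>0\}$, with a multiple of the function $\mathcal W$ corresponding to $K_0=0$. ∎

### 3.2 An estimate that is uniform in the degree

From now on, $u^*$ is the radial solution issued from $e^{-r^2}$. We define
$$g_{\ell,\tau}(r)=\frac{(4\pi)^{N/2}}{2\tau+\ell}\,\Gamma_{\ell,\tau}(0,r)=\frac{\tau^{-N/2}}{2\tau+\ell}\Big(\frac r{2\tau}\Big)^\ell e^{-\tau-r^2/4\tau}.$$
Let $Z_{\ell,\tau}\ge0$ be the solution of
$$(\mathcal L_\ell+2u^*)Z=0,\qquad Z(0,\cdot)=g_{\ell,\tau},$$
that is bounded on bounded time intervals and vanishes at $r=0$ when $\ell\ge1$.

**Proposition 3.3.** *There are $C$ and $\tau_0$, depending only on $N$, such that $Z_{\ell,\tau}\le C\omega$ for all $t\ge0$ whenever $\tau\ge\max(\tau_0,4\ell)$. Moreover, on every bounded time interval, $Z_{\ell,\tau}/\omega\to0$ as $\tau\to+\infty$, uniformly in $(t,r)$ and in $\ell\le\tau/4$.*

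**Proof.** We have $(r/2\sigma)^\ell\le e^{\ell(r-2\sigma)/2\sigma}\le e^{\xi_+/8}$. So (2.2) gives
$$\sigma^{-1}\Gamma_{\ell,\tau}\le Ce^{-\xi+\xi_+/8}\,e^{-(r-2\sigma)^2/4\sigma}.\tag{3.3}$$

*Times $t\le\tau$.* Dropping the absorption, we get
$$Z_{\ell,\tau}\le(4\pi)^{N/2}\,\Gamma_{\ell,\tau}/2\tau\le C\,\Gamma_{\ell,\tau}/\sigma .$$
For $\xi\ge0$ this is at most $C\omega$, by (3.3). For $\xi\le0$ we use $\Gamma_{\ell,\tau}\le e^{\sigma-2\tau}\le1$. The last assertion of the proposition also follows from (3.3), by treating $r\le\sigma$ and $r\ge\sigma$ separately.

*Times $t\ge\tau$.* Choose $K_0$ such that $2u^*\ge\frac32$ for $\xi\le-K_0$ and $t$ large. Let $K$, $\eta$ and $W$ be as in the proof of Lemma 3.1. For $\eta\ge0$, set
$$q=\frac{\varphi_+(\sigma,\eta+1)}\sigma,\qquad\psi=1-e^{-3\tau q},\qquad B=\frac{(4\pi)^{N/2}}\tau\,\Gamma_{\ell,\tau}\,\psi .$$
We apply (3.1) in the variable $\eta+1$, with $b=\beta_2+K+1$. Since $\beta_1\le3\tau$ and $\partial_\eta q\ge1/\sigma$, formula (2.3) yields
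$$\mathcal L_\ell(\Gamma_{\ell,\tau}\psi)\ge3\tau e^{-3\tau q}\,\Gamma_{\ell,\tau}\Big(3\tau(\partial_\eta q)^2-\frac{\beta_1}\sigma\,\partial_\eta q\Big)\ge0 .$$
From $\psi\le3\tau q$ and (3.3) we get $B\le C(1+\eta)e^{-7\eta/8}$. At $t=\tau$ we have $\psi\ge\frac12$, hence $B\ge Z_{\ell,\tau}$.

Let $M$ be larger than $4\sup B$ and than $2\sup Z_{\ell,\tau}(\tau,\cdot)$. It can be chosen independently of $\ell$ and $\tau$. Let $\bar Z$ be equal to $M/2$ for $\eta\le0$, and to $\min(M/2,\,MW+B)$ for $\eta\ge0$. It equals $M/2$ near $\eta=0$, and $MW+B$ for $\eta\ge5$. Therefore $(\mathcal L_\ell+2u^*)\bar Z\ge0$, and $Z_{\ell,\tau}\le\bar Z\le C\omega$ for $t\ge\tau$. ∎

## 4 Control of the front by an amplitude

### 4.1 Definition of the amplitude

For $\theta\in\mathbb S$, the function
$$\Phi_\theta(t,x)=(4\pi)^{-N/2}(\theta\cdot x-2t)\,e^{\theta\cdot x-2t}$$
solves the adjoint equation $\partial_t\Phi+\Delta\Phi+\Phi=0$. It is the weight of the derivative martingale of Lalley and Sellke [LS]. Exponential moments of the solution are used in a related way in [BBD] and [Br]. We set
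$$D[h](\theta)=\int\Phi_\theta(0,x)h(x)\,dx,\qquad I[F](\theta)=\int_0^\infty\!\!\int\Phi_\theta F\,dx\,dt,$$
and we define the *amplitude* of $u_0$ by
$$A[u_0]=D[u_0]-I[u^2].$$
Laplace's method gives
$$J(t,r):=r^{N-1}\int_{\mathbb S}|\Phi_\theta(t,r\theta')|\,d\theta'\le C(1+r)^{(N-1)/2}(1+|r-2t|)\,e^{r-2t},$$
where $d\theta'$ is the surface measure. Since $e^{r-2t}=(1+t)^{-k}e^\xi$, it follows that
$$\int_0^\infty J\,\omega^2\,dr\le C(1+t)^{-3/2}\ln(2+t).\tag{4.1}$$

We call a datum *admissible* if $u\le C\omega$ and if $\int_{r>R}|\Phi_\theta(0,x)|u_0\,dx\to0$ as $R\to+\infty$, uniformly in $\theta$. Its amplitude is then well defined and continuous.

Steep data are admissible, by Lemma 3.2. For them, the adjoint equation gives, for every $t_0>0$,
$$A[u_0](\theta)=\int\Phi_\theta(t_0,x)u(t_0,x)\,dx-\int_{t_0}^\infty\!\!\int\Phi_\theta u^2\,dx\,dt.\tag{4.2}$$
We shall also use the following consequence of dominated convergence.

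**(C)** If data converge almost everywhere and lie below a fixed admissible datum, then their amplitudes converge pointwise and boundedly.

Let us compute $D$ on our building blocks. Let $X$ be a Gaussian vector with mean $2\tau\theta$ and covariance $2\tau\,\mathrm{Id}$. Let $Y$ be a harmonic of degree $\ell$, and $P$ its homogeneous polynomial extension. The mean value property and a Gaussian integration by parts give
$$D[g_{\ell,\tau}Y](\theta)=\frac{\mathbb E\big[(\theta\cdot X)P(X/2\tau)\big]}{2\tau+\ell}=\frac{2\tau P(\theta)+\theta\cdot\nabla P(\theta)}{2\tau+\ell}=Y(\theta).\tag{4.3}$$
Similarly, for $a\in C(\mathbb S)$,
$$D[g_{0,\tau}\,a](\theta)=\mathbb E\Big[\frac{\theta\cdot X}{2\tau}\,a\Big(\frac X{|X|}\Big)\Big]\longrightarrow a(\theta)\quad\text{uniformly, as }\tau\to+\infty,\tag{4.4}$$
and $\int|\Phi_\theta(0,x)|g_{0,\tau}\,dx\le2$ for $\tau\ge1$.

### 4.2 Convergence to the wave

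For compactly supported data, the existence of the shift is the theorem of [RRR]. We need a larger class of data, together with a formula.

**Proposition 4.1.** *If $u_0$ is admissible, then $A=A[u_0]$ is positive, and $s=\ln A$ is the shift of $u_0$.*

**Proof.** *Step 1: the value of $u$ at $\xi=t^{1/8}$.* Let $y=t^{1/8}-k\ln(1+t)$. Consider the measure $d\nu=u_0\,dx'\otimes\delta_{t'=0}-u^2\,dx'\,dt'$. Write $x'=(2t'+y')\theta+x_\perp$ with $x_\perp\perp\theta$, and in this step put $\sigma=t-t'$. Duhamel's formula gives
$$e^yu(t,(2t+y)\theta)-e^{-y}u(t,(2t-y)\theta)=\int_{t'<t}\frac{e^{-|x_\perp|^2/4\sigma}}{(4\pi\sigma)^{N/2}}\,Q\,e^{y'}d\nu,$$
where
$$Q=e^{-(y-y')^2/4\sigma}-e^{-(y+y')^2/4\sigma},\qquad|Q|\le y|y'|/\sigma .$$

Consider first $t'\le t/2$. The integrand, multiplied by $t^k/y$, is bounded by $C|\Phi_\theta(t',x')|$, and converges locally uniformly to $\Phi_\theta(t',x')$. This part is therefore $yt^{-k}(A(\theta)+o(1))$, uniformly in $\theta$.

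For $t/2<t'<t$, we have $|x'|-m(t')\ge y'+k\ln(1+t')$. So $u\le C\omega$ implies
$$e^{y'}u^2\le Ct^{-k}e^{-|y'+k\ln t|/2}.$$
We integrate in $x_\perp$, and then use $\int_0^\infty(4\pi\sigma)^{-1/2}|Q|\,d\sigma=\min(y,|y'|)$. This part is thus $O(t^{-k}\ln t)$.

Finally, $e^{-y}u\le e^{-y}=o(t^{-k})$. We have proved that
$$u=\xi e^{-\xi}\big(A(\theta)+o(1)\big)\quad\text{at }\xi=t^{1/8},\tag{4.5}$$
uniformly in $\theta$. Lemma 3.2(1) now gives $A>0$.

*Step 2: from $\xi=t^{1/8}$ to the front.* We use the cosine barrier of [NRR], in the form with a transverse variable given in [RR1, Section 3]. Let $\varepsilon>0$, and let $\tilde s$ be smooth with $s+\varepsilon\le\tilde s\le s+2\varepsilon$. Set
$$\tilde U=U(\xi-\tilde s(\theta)),\qquad q=e^\xi(u-\tilde U).$$
In the layer $|\xi|\le t^{1/8}$ we have $\mathcal L\tilde U+\tilde U^2=O\big(t^{-1}(1+\xi_+)e^{-\xi_+}\big)$. Hence
$$\partial_tq-\Delta q+2\partial_rq+\big(u+\tilde U+O(t^{-1})\big)q=O(t^{-7/8}).$$
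For $t$ large, (4.5) gives $q\le0$ at $\xi=t^{1/8}$, while $q\le e^{-t^{1/8}}$ at $\xi=-t^{1/8}$.

On $\bar q=Mt^{-1/4}\cos(t^{-1/8}\xi)$, the left-hand side is at least $t^{-1/4}\bar q-CMt^{-5/4}\ge cMt^{-1/2}$. So $q\le\bar q$ for $t\ge T$, if $T$ and then $M$ are large. The same argument, with $s-2\varepsilon\le\tilde s\le s-\varepsilon$, gives the lower bound.

Thus $u-U(\xi-s)\to0$ uniformly for bounded $\xi$. Large $|\xi|$ are covered by Lemma 3.2(2) and by $u\le C\omega$. ∎

## 5 Analyticity of the shift, proof of Theorem 1.1(1)

Let $u_0\le Ce^{-\lambda r}$; we may assume $1<\lambda\le2$. Fix $\lambda'\in(1,\lambda)$ and set $\delta=(\lambda-\lambda')/24$. By Lemmas 3.1 and 3.2, there are $T$, $C_0$ and $\mathcal W$ such that
$$(\mathcal L+2u)\mathcal W\ge\omega^2,\qquad C_0^{-1}e^{-\lambda'r}\le\mathcal W\le C_0\,\omega\qquad\text{for }t\ge T.\tag{5.1}$$

### 5.1 Complex solutions at large times

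Set $\mu_0=1/(3C_0^2)$.

**Lemma 5.1.** *Let $t_0\ge T$ and $0<\mu\le\mu_0$. Let $v$ be a complex solution of the equation on $[t_0,+\infty)$, with $|v-u|\le\mu_0\mathcal W$. If a complex solution $\tilde v$ satisfies $|\tilde v-v|\le\mu\mathcal W$ at time $t_0$, then it is global, and the inequality holds for all $t\ge t_0$.*

**Proof.** The difference $d=\tilde v-v$ solves $(\mathcal L+2u)d=-2(v-u)d-d^2$. Kato's inequality gives
$$(\mathcal L+2u)|d|\le2\mu_0\mathcal W|d|+|d|^2 .$$
By (5.1), $\mu\mathcal W$ is a supersolution. ∎

By Picard iteration, such solutions depend holomorphically on any complex parameter on which their data do.

### 5.2 A rotating frame for early times

We use a rotation whose angle grows with time, in the spirit of the parameter trick of Angenent [A]. For $\alpha\in\mathbb C$, let $K_\alpha(\sigma)$ be the operator with kernel
$$(4\pi\sigma)^{-N/2}\exp\Big(\sigma-\frac{|x|^2+|x'|^2-2R_{\alpha\sigma}x\cdot x'}{4\sigma}\Big).$$
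If $\mathcal Lz=F$, $z(0)=z_0$ and $\alpha$ is real, then
$$z(t,R_{\alpha t}\,\cdot)=K_\alpha(t)z_0+\int_0^tK_\alpha(t-t')\,F(t',R_{\alpha t'}\,\cdot)\,dt'.\tag{5.2}$$
For an integer $n\ge1$ and $0\le t\le\delta n$, set
$$a_n(t)=\frac\lambda{2n}-\frac{5t}{n^2}\in\Big[\frac{\lambda'}{2n},\frac1n\Big],\qquad|h|_{n,t}=\sup_xe^{a_n(t)|x|^2}|h(x)| .$$

**Lemma 5.2.** *For $|\alpha|\le1/n$ and $0\le t'<t\le\delta n$, we have $|K_\alpha(t-t')h|_{n,t}\le e^{t-t'}|h|_{n,t'}$.*

**Proof.** Let $\sigma=t-t'$. We have
$$\operatorname{Re}(R_{\alpha\sigma}x\cdot x')\le R_{\sigma\operatorname{Re}\alpha}\,x\cdot x'+(\cosh(\sigma|\alpha|)-1)|x||x'| ,$$
and $\cosh(\sigma|\alpha|)-1\le\sigma^2/n^2$. So the modulus of the kernel is at most
$$\Gamma\big(\sigma,|R_{\sigma\operatorname{Re}\alpha}\,x-x'|\big)\,e^{\sigma(|x|^2+|x'|^2)/4n^2}.$$
It remains to use $e^{\sigma\Delta}e^{-a|x|^2}\le e^{-(a-4a^2\sigma)|x|^2}$, with $a=a_n(t')-\sigma/4n^2\in[0,1/n]$. ∎

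We denote by $\mathcal B_n$ the Banach algebra of continuous functions $Z$ on $(0,\delta n]\times\mathbb R^N$ with $\sup_t|Z(t)|_{n,t}<+\infty$. The operators in (5.2) are bounded on it, and holomorphic in $\alpha$ for $|\alpha|<1/n$.

### 5.3 Adding the annuli one at a time

Let $u^n$ be the solution issued from $u_0\mathbf 1_{\{r<n\}}$, let $A^n$ be its amplitude, and let $z^n=u^n-u^{n-1}$. For $0<\varepsilon<\delta$, set
$$\mathcal D_n=\Big\{(t,\zeta):\ t>0,\ |\zeta|<\varepsilon\min\Big(1,\frac t{\delta n}\Big)\Big\}.$$
These sets decrease with $n$. We keep the notation $u^n(t,R_\zeta x)$ for a holomorphic extension in $\zeta$.

**Proposition 5.3.** *There are $n_0\ge T/\delta$ and $\varepsilon>0$ such that, for every $n\ge n_0$, the function $u^n(t,R_\zeta x)$ extends holomorphically to $\mathcal D_n$. On this set,*
$$|u^n(t,R_\zeta x)|\le2,\qquad|u^n(t,R_\zeta x)-u(t,x)|\le\mu_0\mathcal W\quad\text{if }t\ge T.\tag{5.3}$$
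*For $n>n_0$ we also have, on $\mathcal D_n$,*
$$|z^n(t,R_\zeta x)|\le C_1e^{-6\delta n}e^{-\lambda'r}\ \text{ if }t\le\delta n,\qquad|z^n(t,R_\zeta x)|\le C_0C_1e^{-6\delta n}\,\mathcal W\ \text{ if }t\ge T,\tag{5.4}$$
*where $C_1$ depends only on $u_0$, $\lambda$ and $\lambda'$.*

**Proof.** *The induction step.* Suppose that (5.3) holds for $n-1$. The datum $z_0^n$ of $z^n$ satisfies $|z_0^n|_{n,0}\le Ce^{-\lambda n/2}$. For $|\alpha|<\varepsilon/(\delta n)$ and $t\le\delta n$, we solve
$$Z(t)=K_\alpha(t)z_0^n-\int_0^tK_\alpha(t-t')\Big[\big(2u^{n-1}(t',R_{\alpha t'}\,\cdot)+Z(t')\big)Z(t')\Big]dt'.$$
As long as $|Z|\le1$, Lemma 5.2 gives
$$|Z(t)|_{n,t}\le Ce^{-\lambda n/2}e^t+5\int_0^te^{t-t'}|Z(t')|_{n,t'}\,dt'.$$
For $n$ large, the Picard iterates therefore satisfy $|Z(t)|_{n,t}\le Ce^{-\lambda n/2+6t}\le1$, and they converge uniformly in $\alpha$. Their limit is holomorphic in $\alpha$. By (5.2), it equals $z^n(t,R_{\alpha t}x)$ when $\alpha$ is real.

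Since $a_n(t)r^2\ge\lambda'r-\lambda'n/2$, we get
$$|Z|\le C_1e^{-(\lambda-\lambda')n/2+6\delta n}e^{-\lambda'r}=C_1e^{-6\delta n}e^{-\lambda'r}.$$
With $\zeta=\alpha t$, this defines the extension and proves (5.4) up to time $\delta n$. At that time, the whole disc $|\zeta|<\varepsilon$ has been reached. For later times we keep $\zeta$ fixed, and apply Lemma 5.1 with $v=u^{n-1}(t,R_\zeta x)$. This gives (5.4) for all $t$.

*The first step.* Choose $n_0\ge T/\delta$ so large that the above applies for $n>n_0$, that
$$\sum_{n>n_0}C_0C_1e^{-6\delta n}\le\frac{\mu_0}2,$$
and that $|u^{n_0}-u|\le\frac{\mu_0}4\mathcal W$ for $t\ge T$. The last property holds at $t=T$ by (2.1), because $u_0\mathbf 1_{\{r\ge n_0\}}\le Ce^{-(\lambda-\lambda')n_0}e^{-\lambda'r}$. It persists by Lemma 5.1.

In $\mathcal B_{n_0}$, consider the equation
$$Z=K_\alpha(t)\big(u_0\mathbf 1_{\{r<n_0\}}\big)-\int_0^tK_\alpha(t-t')Z(t')^2\,dt'.$$
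At $\alpha=0$ it is solved by $u^{n_0}$. Its linearisation there is the identity plus a Volterra operator, hence is invertible. The implicit function theorem gives a holomorphic branch of solutions near $\alpha=0$. For real $\alpha$, this branch equals $u^{n_0}(t,R_{\alpha t}x)$, by uniqueness.

If $\varepsilon$ is small, then on $\mathcal D_{n_0}\cap\{t\le\delta n_0\}$ we have $|u^{n_0}(t,R_\zeta x)|\le\frac32$, and
$$|u^{n_0}(t,R_\zeta x)-u(t,x)|\le\frac{\mu_0}2\mathcal W\quad\text{if }t\ge T.$$
Lemma 5.1, with $v=u$, propagates this to later times. Adding the estimates (5.4), we recover (5.3) at each step, which closes the induction. ∎

**Proof of Theorem 1.1(1).** For real $\zeta$, formula (4.2) with $t_0=\delta n$ and a change of variables give
$$(A^n-A^{n-1})(R_\zeta\theta)=\int\Phi_\theta(\delta n,x)\,z^n(\delta n,R_\zeta x)\,dx-\int_{\delta n}^\infty\!\!\int\Phi_\theta(t,x)\big[(u^n+u^{n-1})z^n\big](t,R_\zeta x)\,dx\,dt .$$
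By Proposition 5.3 and (4.1), the right-hand side is holomorphic in $|\zeta|<\varepsilon$, and bounded there by $Ce^{-6\delta n}$, uniformly in $\theta$. In the same way, $A^{n_0}(R_\zeta\theta)$ has a bounded extension.

By (C), $A^n\to A=A[u_0]$ on $\mathbb S$. Hence $A(R_\zeta\theta)$ has a bounded holomorphic extension to $|\zeta|<\varepsilon$. There are finitely many coordinate planes, so Lemma 2.1 yields
$$\|\Pi_\ell A\|_2+\sup_{n\ge n_0}\|\Pi_\ell A^n\|_2\le Ce^{-c\ell}.\tag{5.5}$$
Thus $A$ is real analytic. By Proposition 4.1, so is the shift $s=\ln A$. ∎

## 6 Prescribing the shift, proof of Theorem 1.1(2)

Let $s$ be real analytic, $a=e^s$ and $a_-=\min a$. By Proposition 4.1, we have to find a steep datum with amplitude $a$.

### 6.1 An algebra of analytic functions

For $\rho>0$, let $\mathcal Y$ be the real Hilbert space with norm
$$\|g\|^2=\sum_\ell p_\ell^2\,\|\Pi_\ell g\|_2^2,\qquad p_\ell=e^{\rho\ell}(1+\rho\ell)^{N+1},$$
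and scalar product $\langle\cdot,\cdot\rangle$. The bound on $\|\Pi_\ell g\|_\infty$ recalled in Section 2 gives
$$\sum_\ell(2\ell+1)e^{\rho\ell}\|\Pi_\ell g\|_\infty\le C_\rho\|g\|.\tag{6.1}$$

**Lemma 6.1.**
1. *We have $\|gh\|\le C_\rho\|g\|\,\|h\|$.*
2. *Suppose that $\|\Pi_jV\|_\infty\le Me^{-\gamma j}$ for all $j$, and that $(N+2)\rho\le\gamma/2$. Then $\langle Vg,g\rangle\ge(\min V-C_\gamma M\rho)\|g\|^2$.*

**Proof.** If $Y$ is a harmonic of degree $j$, then $\Pi_nY\Pi_\ell=0$ for $n>\ell+j$. By symmetry, the same holds for $\ell>n+j$. On each of the $2j+1$ remaining diagonals, the terms are mutually orthogonal. Hence, for any coefficients $c_{n\ell}$,
$$\Big\|\sum_{n,\ell}c_{n\ell}\,\Pi_nY\Pi_\ell\Big\|_{L^2\to L^2}\le(2j+1)\,\|Y\|_\infty\sup_{|n-\ell|\le j}|c_{n\ell}|.\tag{6.2}$$
For (1), write
$$gh=\sum_{j\le\ell}\Pi_jg\,\Pi_\ell h+\sum_{j<\ell}\Pi_jh\,\Pi_\ell g .$$
When $j\le\ell$ and $n\le\ell+j$, we have $p_n/p_\ell\le2^{N+1}e^{\rho j}$. We conclude by (6.2) and (6.1).

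For (2), let $\mathsf p=\sum p_\ell\Pi_\ell$. Apply (6.2) to each $\Pi_jV$, with $c_{n\ell}=p_n/p_\ell-1$, so that $|c_{n\ell}|\le e^{(N+2)\rho j}-1$. Summing over $j$ gives $\|\mathsf pV\mathsf p^{-1}-V\|_{L^2\to L^2}\le C_\gamma M\rho$, which proves the claim. ∎

For a function $F(t,x)$, we write $\|F\|$ for the norm of $\theta\mapsto F(t,r\theta)$. It is a function of $(t,r)$. The Funk-Hecke bound and Minkowski's inequality give
$$\|e^{t\Delta}F\|\le e^{t\Delta}\|F\|,\qquad\|I[F]\|\le\int_0^\infty\!\!\int_0^\infty J\,\|F\|\,dr\,dt.\tag{6.3}$$

### 6.2 A datum with nearly the right amplitude

Let $0<\kappa,\kappa'\le\min(1,a_-/4)$, and let $\tau_*$ be large. Set
$$\tilde a=a-\kappa+\kappa'\theta_1,\qquad\bar u_0=\tilde a(\theta)\,g_{0,\tau_*}(r).$$
Then $\tilde a\ge a_-/2$, and $\bar u_0\le\frac12$ is steep. Let $\bar u$ be the corresponding solution, and put $V(t,r)=\frac74\min_\theta\bar u(t,r\theta)$.

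**Lemma 6.2.** *There are $\rho$, $C$ and $K_0$, depending only on $a$, such that $a\in\mathcal Y$ and the following properties hold.*
1. *We have $\|\bar u\|\le C\omega$, and $\langle2\bar ug,g\rangle\ge V\|g\|^2$ for all $(t,r)$ and $g\in\mathcal Y$.*
2. *As $\tau_*\to+\infty$, $A[\bar u_0]\to\tilde a$ in $\mathcal Y$.*
3. *If $\tau_*$ is large, then $V\ge\frac32$ in $\{\xi\le-K_0\}$ after some time, which may depend on $\bar u_0$.*

**Proof.** Let $u^\flat$ be the radial solution issued from $g_{0,\tau_*}$. By concavity of the nonlinearity,
$$cu^\flat\le\bar u\le Cu^\flat .$$
The function $u^*+Z_{0,\tau_*}$ is a supersolution of (1.1), so $u^\flat\le C\omega$ by Proposition 3.3. Also, $u^\flat\le e^{t-\tau_*}$.

There is $\varepsilon>0$, depending only on $a$, such that $\tilde a(R_\zeta\theta)$ is holomorphic for $|\zeta|<\varepsilon$, with $|\tilde a(R_\zeta\theta)-\tilde a(\theta)|\le a_-/2$. Let $v_\zeta$ be the complex solution issued from $\tilde a(R_\zeta\theta)g_{0,\tau_*}$, and $d=v_\zeta-\bar u$. Then
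$$(\mathcal L+2\bar u)|d|\le|d|^2,\qquad(\mathcal L+2\bar u)\bar u=\bar u^2,$$
and $|d|\le\bar u$ initially. So $|d|\le\bar u$ for all times.

Thus $v_\zeta$ is a holomorphic extension of $\bar u(t,R_\zeta x)$, bounded by $Cu^\flat$. Lemma 2.1 gives
$$\|\Pi_j\bar u(t,r\,\cdot)\|_\infty\le Cu^\flat e^{-\gamma j}\le CVe^{-\gamma j},$$
with $\gamma$ and $C$ depending only on $a$. For $\rho$ small, we obtain $a\in\mathcal Y$ and $\|\bar u\|\le Cu^\flat$, and (1) follows from Lemma 6.1.

By (4.4), the operator $\tilde a\mapsto D[g_{0,\tau_*}\tilde a]$ acts on each degree by a scalar of modulus at most $2$, which tends to $1$. So $D[\bar u_0]\to\tilde a$ in $\mathcal Y$. Moreover,
$$\|I[\bar u^2]\|\le C\iint J\,(u^\flat)^2\,dr\,dt\longrightarrow0,$$
by (6.3), (4.1) and dominated convergence. This is (2).

For $\tau_*$ large we thus have $A[\bar u_0]\ge a_-/4$. Proposition 4.1 then gives $\bar u\ge\frac67$ in $\{\xi\le-K_0\}$ at large times, with $K_0$ depending only on $a_-$. This is (3). ∎

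The number $\rho$ is now fixed. We also fix $\mathcal W$, $T_0$ and $C_0$, given by Lemma 3.1 for this $K_0$. Below, $C_2,C_3,C_4$ depend only on $a$.

### 6.3 The correction

Let $M=\max(4,1/\rho)$. For a large parameter $T$, set
$$\tau_\ell=T+M\ell,\qquad\tau_\ell'=\frac{\tau_\ell}{1-\ell/2\tau_\ell}\le2\tau_\ell,\qquad G=(1-e^{-\rho/2})\sum_{\ell\ge0}e^{-\rho\ell/2}g_{0,\tau_\ell'} .$$
We have $G\le e^{-T}$, and $D[G]=1$ by (4.3). Since $g_{0,\tau}\le e^{(\lambda^2-1)\tau-\lambda r}$, the function $G$ is steep: take $\lambda>1$ with $2M(\lambda^2-1)<\rho/2$.

The inequality $2\ln x\le x^2-1$ gives
$$\Big(\frac r{2\tau_\ell}\Big)^\ell e^{-\tau_\ell-r^2/4\tau_\ell}\le e^{-\tau_\ell-\ell/2-r^2/4\tau'_\ell}.$$
Furthermore, $\tau'_\ell-\tau_\ell-\ell/2\le\ell^2/2\tau_\ell\le\rho\ell/2$. Therefore
$$g_{\ell,\tau_\ell}\le2^ke^{\rho\ell/2}g_{0,\tau'_\ell}.$$
With (6.1), this gives $C_2\ge1$ such that
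$$\sum_\ell g_{\ell,\tau_\ell}\,|\Pi_\ell f|\le C_2\|f\|\,G\quad\text{for all }f\in\mathcal Y .$$

Let $\varrho=\kappa/C_2$. For $\|f\|\le\varrho$, define
$$h_f=\kappa G+\sum_{\ell\ge0}g_{\ell,\tau_\ell}\,\Pi_\ell f .$$
The first term is there to ensure positivity. We have
$$0\le h_f\le2\kappa G,\qquad D[h_f]=\kappa+f.\tag{6.4}$$
For $T$ large, $\bar u_0+h_f$ is thus a steep datum. Let $u$ be the corresponding solution, and $z=u-\bar u$. Then
$$A[\bar u_0+h_f]=A[\bar u_0]+\kappa+f-I[(2\bar u+z)z].\tag{6.5}$$

**Proposition 6.3.** *There is $\kappa_0>0$, depending only on $a$, with the following property. Fix $\kappa\le\kappa_0$, $\kappa'$, and $\tau_*$ as in Lemma 6.2(3). Then*
$$\lim_{T\to+\infty}\ \sup_{\|f\|\le\varrho}\big\|I[(2\bar u+z)z]\big\|=0 .$$

**Proof.** Let $T_1\ge\max(4,T_0)$ be so large that $m(T_1)\ge0$ and that Lemma 6.2(3) applies for $t\ge T_1$.

*Step 1: the radial absorption.* The solution of $(\mathcal L+2u^*)z_1=0$ with datum $h_f$ is
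$$z_1=\kappa(1-e^{-\rho/2})\sum_\ell e^{-\rho\ell/2}Z_{0,\tau'_\ell}+\sum_\ell Z_{\ell,\tau_\ell}\,\Pi_\ell f .$$
By orthogonality and Proposition 3.3,
$$\|z_1\|\le C_3\kappa\,\omega\ \text{ for }t\ge0,\qquad\|z_1\|\le\varepsilon_T\,\omega\ \text{ for }t\le T_1.\tag{6.6}$$
Here $\varepsilon_T\to0$ as $T\to+\infty$, uniformly in $f$.

*Step 2: a scalar inequality for the remainder.* The function $z_2=z-z_1$ vanishes initially and solves
$$(\mathcal L+2\bar u)z_2=F:=-2(\bar u-u^*)z_1-(z_1+z_2)^2.\tag{6.7}$$
By Lemma 6.1(1), Lemma 6.2(1) and (6.6),
$$\|F\|\le C_4\big(\omega\|z_1\|+\|z_2\|^2\big).$$
By (6.3), the heat semigroup is a contraction on the algebra of functions with $\sup_r\|\cdot\|<+\infty$. So (6.7) has a local solution in this algebra, which continues as long as its norm is bounded. It coincides with $z_2$, by uniqueness of bounded solutions.

On the interval of existence, we claim that $\|z_2\|\le Z$, where
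$$(\mathcal L+V)Z=\|F\|,\qquad Z(0)=0 .$$
Indeed, for large constants $\Lambda$, Lemma 6.2(1) gives
$$\|(\Lambda-2\bar u)g\|^2\le(\Lambda^2-2\Lambda V+C)\|g\|^2\le(\Lambda-V+C/\Lambda)^2\|g\|^2 .$$
Duhamel's formula for $\mathcal L+\Lambda$, together with (6.3), then yields
$$\|z_2(t)\|\le\int_0^te^{(t-t')(\Delta+1-\Lambda)}\Big[(\Lambda-V+C/\Lambda)\|z_2\|+\|F\|\Big](t')\,dt'.$$
This Volterra inequality has a nonnegative kernel. So $\|z_2\|$ is bounded by the solution of $(\mathcal L+V-C/\Lambda)Z_\Lambda=\|F\|$ with zero datum. Letting $\Lambda\to+\infty$ proves the claim. In particular,
$$(\mathcal L+V)Z\le C_4\big(\omega\|z_1\|+Z^2\big).\tag{6.8}$$

*Step 3: comparison.* Let $\mu=2C_3C_4\kappa$, and choose $\kappa_0$ so that $C_4C_0^2\mu\le\frac12$ for $\kappa\le\kappa_0$.

On $[0,T_1]$ we have $\omega^2\le C(T_1)e^{-3r/2}$. By (6.6) and (2.1), the function $C_4C(T_1)\,\varepsilon_Te^{5t-3r/2}$ is a supersolution of (6.8) there, if $T$ is large. Because $T_1\ge4$, it lies below $\mu\mathcal W$ at time $T_1$, again if $T$ is large. For $t\ge T_1$ we have
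$$(\mathcal L+V)(\mu\mathcal W)\ge\mu\omega^2\ge C_4\big(C_3\kappa\,\omega^2+\mu^2\mathcal W^2\big).$$
Hence $Z\le\mu\mathcal W$ for $t\ge T_1$, and the solution of (6.7) is global in the algebra.

We have obtained $\|z\|\le C'\varepsilon_T\,\omega$ on $[0,T_1]$, with $C'$ depending on $T_1$. For $t\ge T_1$ we have $\|z\|\le C\omega$, with $C$ depending only on $a$. By (6.3) and (4.1),
$$\big\|I[(2\bar u+z)z]\big\|\le C''\varepsilon_T+C\int_{T_1}^\infty t^{-3/2}\ln t\,dt,$$
where $C''$ depends on $T_1$ and $C$ does not. We let $T\to+\infty$, then $T_1\to+\infty$. ∎

### 6.4 The proof of Theorem 1.1(2)

We choose the parameters in the following order.

1. Fix $\kappa\le\min(\kappa_0,1,a_-/4)$. This determines $\varrho$.
2. Fix $\kappa'$ so small that $\|\kappa'\theta_1\|\le\varrho/4$, and such that $\tilde a$ is not constant.
3. Fix $\tau_*$ so large that Lemma 6.2(3) holds and $\|A[\bar u_0]-\tilde a\|\le\varrho/4$.
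4. Fix $T$ so large that the supremum in Proposition 6.3 is at most $\varrho/2$.

By (6.5), the map
$$\Psi(f)=f+a-A[\bar u_0+h_f]=a-\kappa-A[\bar u_0]+I[(2\bar u+z)z]$$
sends the ball $\{\|f\|\le\varrho\}$ into itself. This ball is a compact convex subset of $L^2(\mathbb S)$.

Suppose that $f_j\to f$ in $L^2$ within the ball. Then $h_{f_j}\to h_f$ pointwise, with the common bound (6.4). By (C), $\Psi(f_j)\to\Psi(f)$ in $L^2$. Schauder's theorem therefore gives a fixed point $f$, that is,
$$A[\bar u_0+h_f]=a .$$
By Proposition 4.1, the steep datum $\bar u_0+h_f$ has shift $s$.

On the unit sphere, this datum equals $g_{0,\tau_*}(1)\,\tilde a(\theta)+O(e^{-T})$. It is thus nonradial if $T$ was taken large enough. ∎

## 7 The critical decay, and consequences

### 7.1 Proof of Theorem 1.2

By (1.2), $U(-s(\theta))$ is a uniform limit of continuous functions. So every shift is continuous.

Conversely, let $s$ be continuous, $a=e^s$ and $a_-=\min a$. Starting from $u_0^0=0$, we construct data
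$$u_0^n=u_0^{n-1}+e_n(\theta)\,g_{0,S_n}(r)$$
such that
$$\big\|A[u_0^n]-(1-2^{-n})a\big\|_\infty\le2^{-n-1}a_-.\tag{7.1}$$
This holds for $n=0$, with $A[0]=0$. If it holds for $n-1$, set
$$e_n=(1-2^{-n})a-A[u_0^{n-1}].$$
This function is continuous, and $0\le e_n\le2^{1-n}\max a$.

We take all the $S_n$ larger than $\tau_0$ and than $\max a$. Since $g_{0,S}\le e^{-r}/2S$, this ensures $u_0^n\le e^{-r}$. The corresponding solutions lie below the supersolution
$$u^*+\sum_{j\le n}\|e_j\|_\infty Z_{0,S_j}\le C\omega,$$
where $C$ is independent of $n$ and of the $S_j$, by Proposition 3.3.

As $S_n\to+\infty$, the solution issued from $u_0^n$ tends to the one issued from $u_0^{n-1}$, uniformly on bounded time intervals. By (4.1) and (4.4), $A[u_0^n]\to A[u_0^{n-1}]+e_n$ uniformly. So (7.1) holds if $S_n$ is large.

The increasing limit $u_0=\lim u_0^n$ satisfies $u_0\le e^{-r}$ and $u\le C\omega$. Moreover,
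$$\int|\Phi_\theta(0,x)|\,e_n\,g_{0,S_n}\,dx\le C2^{-n},$$
so $u_0$ is admissible. By (C) and (7.1), $A[u_0]=a$. Proposition 4.1 concludes the proof. ∎

### 7.2 Proof of Corollary 1.3

The first statement is contained in Theorem 1.1(1).

For the second, let $s$ be real analytic, and let $u_0$ be a steep datum with shift $s$. The amplitudes $A^n$ of its truncations converge to $e^s$. By (5.5), they do so in $C^\infty(\mathbb S)$, hence $\ln A^n\to s$ in $C^\infty(\mathbb S)$. It remains to recall that real analytic functions are dense in $C^\infty(\mathbb S)$.

For the third, Theorem 1.1(2) gives a steep datum with shift $0$ that is not radial about the origin. A steep datum that is radial about $x_0$ has a shift of the form $\mathrm{const}+x_0\cdot\theta$. So ours is not radial about any $x_0\neq0$ either. ∎
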